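# The Error Exponent of Noisy Binary Search and the Free Energy of Its Posterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** In noisy binary search, one of $M$ ordered targets must be identified from $n$ adaptively chosen comparisons with noisy responses. We determine the exact error exponent of this problem at every rate $R=(\ln M)/n$, for every pair of distinct, mutually absolutely continuous response distributions. The exponent is Gallager's expression $\max_\rho[E_0(\rho)-\rho R]$, with $\rho$ ranging over an explicit interval $[0,\rho_*]$. The endpoint is fixed by a quadratic relation between two points at which the Chernoff function takes equal values. This gives the sharp constant in the worst-case number of comparisons needed for error probability $M^{-\lambda}$, for every $\lambda>0$. The search rule is driven by a modified free energy of the finite-temperature posterior, whose paramagnetic and condensed regimes are treated separately. As a side result, we show that under asymmetric noise, comparisons can be strictly weaker than arbitrary yes/no questions.

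## 1. Introduction

Searching an ordered set by unreliable comparisons is a basic problem in information theory, statistics and the theory of algorithms. It appears as probabilistic bisection, as active estimation of a threshold or a change point, and as a subroutine of noisy sorting. References [1]–[11] are a small sample of this literature.

In this paper we study its fixed-budget form. A target $\theta\in\{1,\ldots,M\}$ is compared with $n$ thresholds, chosen one after another. The response to threshold $k$ has density $f$ if $\theta\le k$, and density $g$ otherwise. We ask how fast the best error probability decays when $M=e^{nR}$. Equivalently, we ask how many comparisons are needed to succeed with probability $1-\delta$ when $\delta$ is polynomially small in $M$.

The order of magnitude, $\ln M+\ln(1/\delta)$, is classical [4]. For responses flipped with probability $p$, the algorithm of Burnashev and Zigangirov [2] has error probability at most $M(\frac12+\sqrt{p(1-p)})^n$, in the form in which the bound is usually quoted [7]. Gu and Xu [9] found the sharp constants for the *expected* number of comparisons. For a fixed budget, the bounds of Dereniowski, Łukasiewicz and Uznański [10], and of Gretta and Price [11] for asymmetric and more general coins, are sharp when $\ln(1/\delta)=o(\ln M)$. They contain an unspecified constant multiple of $\ln(1/\delta)$.

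Every search rule is also a code for a binary-input channel with feedback. It therefore obeys the sphere-packing bound [19] and the straight-line bound [13]. For the binary symmetric channel (BSC), it obeys Berlekamp's zero-rate bound [12], [17] as well. The feedback codes of Zigangirov, D'yachkov and Burnashev [14]–[16], surveyed in [18], use tilted posteriors. For the BSC they meet the upper bounds at high rates and leave a gap at low positive rates. General feedback codes may, however, ask about arbitrary subsets, which a search by comparisons cannot do. To our knowledge, the search exponent at low positive rates has not been determined in the literature. We determine it at all rates, without any symmetry assumption.

Our analysis has a parallel in the work of Merhav [20], whose terminology we adopt. The sums of powers of likelihoods that occur in Gallager's bounds are partition functions, and their exponents are free energies. Such a sum is dominated either by very many small terms (the *paramagnetic* regime) or by a few large ones (the *condensed* regime). Evaluating the two regimes separately, in place of one application of Jensen's inequality, gives exact exponents. In [20] this is done for a random code. Here we use the free energy to choose the comparisons, and we make a similar distinction at every step.

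Three further ingredients are needed.

1. A bounded penalty, which depends on the order of the targets, makes the free energy almost linear across a heavy target. Smoothing by a concave regularizer is a standard device of online learning. What matters here is that the penalty does not grow with $M$.
2. A linear constraint on the weight of a single target keeps a useful comparison available at all times.
3. In the converse, an adversary moves through a growing number of targets. This extends the three-candidate argument of Berlekamp [12] and of Spencer and Winkler [21] to asymmetric noise.

We assume throughout that $f$ and $g$ are known and fixed, so the monotone-coin model of [5], [11] is not covered. We make no claim about running time.

The paper is organized as follows. Section 2 sets the notation, states the main result, and discusses special cases and the side result. Section 3 constructs the search rule. Section 4 proves the converse at zero rate, and Section 5 extends it to positive rates. Three calculations are deferred to the Appendix.

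## 2. Notation Conventions, Background and Preliminaries

### 2.1 Notation Conventions

Logarithms are natural. The densities $f$ and $g$ are taken with respect to a common measure, which is omitted from integrals. They are strictly positive and not almost everywhere equal. This covers any two distinct, mutually absolutely continuous distributions, discrete or continuous.

Relative entropy is denoted by $D(\cdot\|\cdot)$. For a probability vector $a=(a_1,\ldots,a_M)$, we write $H(a)$ for its entropy and $A_k=a_1+\cdots+a_k$ for its partial sums, with $A_0=0$. The parameters $\rho\ge0$ and $\beta$ are always related by $\beta=1/(1+\rho)$.

### 2.2 Background and Preliminaries

#### 2.2.1 The Search Problem

At each time $t=1,\ldots,n$, the searcher chooses a query $k_t\in\{0,\ldots,M\}$ as a function of the earlier responses. Given the past, the response $Y_t$ has density $f$ if $\theta\le k_t$, and $g$ otherwise. At the end the searcher outputs $\hat\theta$.

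Let $u_i$ be the log-likelihood of target $i$ given the responses so far, and let $u=(u_1,\ldots,u_M)$. For uniformly distributed $\theta$, the error probability is

$$
\frac1M\int\sum_{i\ne\hat\theta}e^{u_i},\tag{1}
$$

where the integral is over all $n$ responses. Let $P(n,M)$ be its infimum over all rules. Randomization cannot reduce it.

Any rule can be *restricted* to a subset of the targets, by replacing the query $k$ with the number of members of the subset that are at most $k$. No member's error probability increases. Averaging over subsets shows that $P(n,M)$ is nondecreasing in $M$. Restricting to the better half of $2M$ targets shows that the minimax error probability lies between $P(n,M)$ and $2P(n,2M)$. Our results therefore also hold for the worst-case target.

#### 2.2.2 The Two Regimes and the Main Result

Consider the partition function $Z(\beta)=\sum_ie^{\beta u_i}$. If a fraction $s$ of it lies on $\{1,\ldots,k\}$, then the query $k$ multiplies $Z(\beta)^{1/\beta}$ by $[sf^\beta+(1-s)g^\beta]^{1/\beta}$. In the paramagnetic regime, $s$ can be tuned almost freely.

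In the condensed regime, the relevant quantity is instead a weighted geometric mean of a few likelihoods. A query multiplies it by $f^sg^{1-s}$, where $s$ is the weight on $\{1,\ldots,k\}$. Accordingly, define

$$
E_0(\rho,s)=-\ln\int[sf^\beta+(1-s)g^\beta]^{1/\beta},\qquad
\mu(s)=-\ln\int f^sg^{1-s},\tag{2}
$$

and $E_0(\rho)=\max_{0\le s\le1}E_0(\rho,s)$.

Both integrands are at most $\max(f,g)$, so these functions are continuous. The Chernoff function $\mu$ is strictly concave, smooth on $(0,1)$, and zero at $0$ and $1$. Power means decrease to the geometric mean as $\beta\downarrow0$. Hence

$$
E_0(\rho,s)\le\mu(s),\tag{3}
$$

and $E_0(\rho)$ increases strictly from $0$ to $\max\mu$.

For $0<E<\max\mu$, let $\sigma(E)<\tau(E)$ be the two solutions of $\mu(s)=E$. As $E$ grows, $\sigma(1-\tau)-(\tau-\sigma)^2$ increases strictly from $-1$ to a positive limit. So there is a unique level $E_*$ at which

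$$
\sigma(1-\tau)=(\tau-\sigma)^2.\tag{4}
$$

Let $\rho_*$ be the solution of $E_0(\rho_*)=E_*$.

**Theorem.** *If $M_n\to\infty$ and $\frac1n\ln M_n\to R\in[0,\infty)$, then*

$$
\lim_{n\to\infty}-\frac1n\ln P(n,M_n)=E(R):=\max_{0\le\rho\le\rho_*}[E_0(\rho)-\rho R].\tag{5}
$$

*In particular, $E(0)=E_*$.*

**Corollary.** *For every $\lambda>0$, the least number of comparisons that guarantees error probability at most $M^{-\lambda}$ for every target is*

$$
(1+o(1))\,\ln M\cdot\min_{0<\rho\le\rho_*}\frac{\rho+\lambda}{E_0(\rho)}\qquad(M\to\infty).\tag{6}
$$

Indeed, with $n=\lfloor\nu\ln M\rfloor$, the theorem gives error probability $M^{-\max_\rho[\nu E_0(\rho)-\rho]+o(1)}$. The maximum exceeds $\lambda$ when $\nu$ is above the minimum in (6), and is less than $\lambda$ when $\nu$ is below it.

For $R>0$, the theorem also gives the minimax exponent of $\Pr\{|\hat\theta-\theta|>e^{-nR}\}$ when $\theta\in[0,1]$ and the thresholds are real. For one direction, partition $[0,1]$ into $\lceil e^{nR}\rceil$ equal cells. For the other, confine $\theta$ to points spaced $3e^{-nR}$ apart.

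#### 2.2.3 Special Cases

If $\mu(s)=\mu(1-s)$, then (4) gives $\sigma=1/3$, so $E_*=\mu(1/3)$. For unit-variance Gaussian responses whose means differ by $\Delta$, this is $E_*=\Delta^2/9$.

For the BSC with crossover probability $p$,

$$
E_0(\rho)=\rho\ln2-(1+\rho)\ln[p^\beta+(1-p)^\beta],\qquad
E_*=-\ln[p^{1/3}(1-p)^{2/3}+p^{2/3}(1-p)^{1/3}].
$$

The bound quoted from [2] is the single line $\rho=1$ in (5). At $p=0.1$ its intercept is about $0.223$, whereas $E_*\approx0.445$ and $\rho_*\approx8.2$. On this channel (5) agrees with the upper bound of [12], [13] for arbitrary questions, so the restriction to comparisons costs nothing.

#### 2.2.4 Comparisons versus Arbitrary Questions

Under asymmetric noise the restriction can matter. This subsection is not used later.

Suppose that $|\ln(f/g)|\le b$ and $\mu(2/3)<\mu(1/3)\le\mu(1/2)$. At the level $\mu(1/3)$ we have $\sigma=1/3$ and $\tau<2/3$. Thus $\sigma(1-\tau)>1/9>(\tau-\sigma)^2$, and so $E_*<\mu(1/3)$.

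Now allow any question "is $\theta\in S$?", with response density $f$ if it is and $g$ otherwise. Let

$$
\Phi(u)=\Lambda\ln\sum_{i<j}e^{(u_i+u_j)/(2\Lambda)}.
$$

The gradient of $\Phi$ is a probability vector with entries at most $1/2$. Some set $S$ therefore has mass $s\in[1/3,1/2]$ under it. To find one, take an entry that is at least $1/3$ if there is one. Otherwise, add entries until the sum reaches $1/3$, and pass to the complement if necessary.

Ask about this set. By Hoeffding's lemma, $\Phi$ grows by at most $s\ln f+(1-s)\ln g+b^2/(8\Lambda)$. Also, $\Phi(0)\le2\Lambda\ln M$, and $e^\Phi$ is at least the second largest likelihood. By (1), maximum likelihood decoding errs with probability at most

$$
M^{2\Lambda}\exp\{-n[\mu(1/3)-b^2/(8\Lambda)]\}.
$$

Since $\Lambda$ is arbitrary, subset questions attain at least $\mu(1/3)>E_*$ at zero rate. For example, $f=(0.1,0.9)$ and $g=(0.7,0.3)$ satisfy the assumptions, with $E_*\approx0.215$ and $\mu(1/3)\approx0.225$.

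## 3. The Achievable Exponent

We show that for every $\rho\in(0,\rho_*]$ and $\epsilon>0$, there is a constant $\Lambda$ such that

$$
P(n,M)\le e^\Lambda M^\rho e^{-n[E_0(\rho)-\epsilon]}\qquad\text{for all }n\ge0,\ M\ge2.\tag{7}
$$

This gives the achievability part of the theorem, the case $\rho=0$ being trivial.

Put $E=E_0(\rho)$, $\sigma=\sigma(E)$ and $\tau=\tau(E)$, and let $\pi$ maximize $E_0(\rho,\cdot)$. Then

$$
\sigma\le\pi\le\tau,\qquad\frac\sigma\tau+\frac{1-\tau}{1-\sigma}\le1.\tag{8}
$$

The first assertion follows from (3). The second is equivalent to $\sigma(1-\tau)\le(\tau-\sigma)^2$, which holds because $E\le E_*$.

Fix $0<\alpha\le\min(\sigma,1-\tau)$ so small that $E_0(\rho,s)\ge E-\epsilon$ whenever $|s-\pi|\le\alpha$. A target is called *heavy* under $a$ if its weight is at least $\alpha$.

### 3.1 A Modified Free Energy

We use the sign convention in which the free energy is $\beta^{-1}\ln Z(\beta)$. By the Gibbs variational principle, it equals $\max_a[\sum_ia_iu_i+H(a)/\beta]$. We add a penalty,

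$$
\Psi(a,u)=\sum_ia_iu_i+\frac{H(a)}\beta-\Lambda J(a),\qquad
J(a)=\sum_{i=1}^M\frac{a_i^2}{2-A_{i-1}^2}\in[0,1],\tag{9}
$$

and introduce, for each target $m$, the convex set of probability vectors

$$
\mathcal K_m=\left\{a:\ \frac{A_{m-1}}\tau+\frac{1-A_m}{1-\sigma}\ge1\right\}.
$$

The modified free energy is

$$
\phi(u)=\min_m\phi_m(u),\qquad\phi_m(u)=\max_{a\in\mathcal K_m}\Psi(a,u).
$$

The function $J$ is convex (Appendix A.1), so $\Psi$ is strictly concave in $a$. Each $\mathcal K_m$ contains vectors of full support, and the entropy has infinite slope at the boundary of the simplex. Hence each maximizer is unique and has full support. It depends continuously on $u$, so the rule below is measurable.

We record two properties. First, by (8), no $a\in\mathcal K_i$ has both $A_{i-1}<\sigma$ and $A_i>\tau$. Therefore,

$$
a\in\mathcal K_i,\quad A_{i-1}\le\tau,\quad A_i\ge\sigma
\quad\Longrightarrow\quad A_{i-1}\in[\sigma,\tau]\ \text{ or }\ A_i\in[\sigma,\tau].\tag{10}
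$$

Second, every $a$ with $a_m=0$ belongs to $\mathcal K_m$. Since $0\le J\le1$ and $\beta\le1$,

$$
\phi(0)\le\frac{\ln M}\beta,\qquad
\phi_m(u)\ge\frac1\beta\ln\sum_{i\ne m}e^{\beta u_i}-\Lambda\ge\ln\sum_{i\ne m}e^{u_i}-\Lambda.\tag{11}
$$

### 3.2 The Effect of One Query

Let $m$ be the least index attaining $\phi(u)$, and let $a$ attain $\phi_m(u)$. Define

$$
B(a',a)=J(a')-J(a)-\nabla J(a)\cdot(a'-a)\ge0.
$$

First-order optimality of $a$ gives, for every $a'\in\mathcal K_m$,

$$
\Psi(a',u)\le\phi(u)-\frac{D(a'\|a)}\beta-\Lambda B(a',a).
$$

Suppose that we ask the query $k$ and receive $y$. Let $u'$ be the updated vector, and write $s=A_k$ and $x=A'_k$. Then

$$
\Psi(a',u')=\Psi(a',u)+x\ln f(y)+(1-x)\ln g(y).
$$

Since $\phi(u')\le\phi_m(u')$, it follows that

$$
e^{\phi(u')-\phi(u)}\le\max_{a'}\ f(y)^xg(y)^{1-x}\exp\left\{-\frac{D(a'\|a)}\beta-\Lambda B(a',a)\right\}.\tag{12}
$$

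We estimate (12) in two ways, one for each regime.

*Paramagnetic estimate.* Drop the term $B$. By data processing, $D(a'\|a)$ is at least the binary divergence between $x$ and $s$. Maximizing over $x$ then gives $[sf(y)^\beta+(1-s)g(y)^\beta]^{1/\beta}$. Thus, for every $k$,

$$
\int e^{\phi(u')-\phi(u)}\le e^{-E_0(\rho,A_k)}.\tag{13}
$$

*Condensed estimate.* Drop the term $D$ instead, and suppose that $k\in\{i-1,i\}$ for a heavy target $i$. Appendix A.1 shows that

$$
B(a',a)\ge\frac{a_i^2}{44}(x-s)^2\ge\frac{\alpha^2}{44}(x-s)^2.
$$

By Appendix A.2, we can therefore fix $\Lambda$, independently of $M$ and $u$, so large that

$$
\int e^{\phi(u')-\phi(u)}\le e^{-E+\epsilon}
\quad\text{whenever }k\in\{i-1,i\},\ a_i\ge\alpha,\ A_k\in[\sigma,\tau].\tag{14}
$$

### 3.3 The Search Rule

It remains to show that there is always a query satisfying

$$
\int e^{\phi(u')}\le e^{-E+\epsilon}e^{\phi(u)}.\tag{15}
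$$

*Case 1: the constraint defining $\mathcal K_m$ holds with equality at $a$.* Then $A_{m-1}=\xi\tau$ and $1-A_m=(1-\xi)(1-\sigma)$ for some $\xi\in[0,1]$. Hence $A_{m-1}\le\tau$, $A_m\ge\sigma$, and

$$
a_m=\xi(1-\tau)+(1-\xi)\sigma\ge\alpha.
$$

By (10), one of the queries $m-1$ and $m$ meets the conditions of (14).

*Case 2: the constraint is strict at $a$.* By concavity, $a$ maximizes $\Psi(\cdot,u)$ over the whole simplex. Since $m$ minimizes $\phi_m(u)$, every $\phi_i(u)$ equals this unconstrained maximum. By uniqueness of the maximizer, $a\in\mathcal K_i$ for *all* $i$.

Let $i$ be the index with $A_{i-1}<\pi\le A_i$. If $a_i<\alpha$, then $|A_i-\pi|\le\alpha$, and (13) gives (15) for the query $i$. If $a_i\ge\alpha$, then (8) and (10) show that one of the queries $i-1$ and $i$ meets the conditions of (14).

The rule asks such a query at every step, and finally outputs an index $m$ attaining $\phi(u)$. Combining (1), (11) and $n$ applications of (15),

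$$
P(n,M)\le\frac{e^\Lambda}M\int e^{\phi(u)}\le\frac{e^\Lambda}M\,M^{1/\beta}e^{-n(E-\epsilon)},
$$

which is (7).

It is instructive to look at the BSC with $\rho=\rho_*$. There $\pi=1/2$, and $\mathcal K_m$ is simply $\{a:a_m\le1/3\}$. The rule allows its leading candidate at most a third of the weight, however likely that candidate becomes. The remaining weight shows on which side the candidate should be tested next.

## 4. The Converse at Zero Rate

In this section $\sigma$ and $\tau$ are taken at the level $E_*$. Write

$$
\omega=\tau-\sigma,\quad\kappa_1=\mu'(\sigma)>0,\quad\kappa_2=-\mu'(\tau)>0,\quad
\kappa=\kappa_1+\kappa_2,\quad\gamma=\frac{\max(\kappa_1,\kappa_2)}\kappa<1.
$$

We show that, for a constant $v$ depending only on $f$ and $g$,

$$
P(n,M)\ge\frac1{2M}\exp\left\{-n(E_*+\kappa\gamma^{M-1})-\kappa-\sqrt{2Mvn}\right\}\qquad(n\ge0,\ M\ge2).\tag{16}
$$

Because $P(n,M)$ is nondecreasing in $M$, this proves the theorem at $R=0$.

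By (4), at least one of the inequalities $\omega\kappa_1\le\sigma\kappa_2$ and $\omega\kappa_2\le(1-\tau)\kappa_1$ holds. Reversing the order of the targets and exchanging $f$ and $g$ turns one into the other. We may therefore assume that

$$
\omega\kappa_1\le\sigma\kappa_2.\tag{17}
$$

### 4.1 A Deterministic Game

Let $h_s=f^sg^{1-s}e^{\mu(s)}$. For $0<s<1$, direct calculation gives

$$
D(h_s\|f)=\mu(s)+(1-s)\mu'(s),\qquad D(h_s\|g)=\mu(s)-s\mu'(s).
$$

An adversary replies to each query with a density $h$, chosen as a function of the queries so far. Each target $i$ has a *score* $z_i$, initially zero. The score changes by $E_*-D(h\|W)$, where $W\in\{f,g\}$ is the true response density under target $i$. For the query $k$, the two main replies have the following effects.

| Reply | Change for $i\le k$ | Change for $i>k$ |
|---|---|---|
| $h_\sigma$ | $-(1-\sigma)\kappa_1$ | $+\sigma\kappa_1$ |
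| $h_\tau$ | $+(1-\tau)\kappa_2$ | $-\tau\kappa_2$ |

Divergences are nonnegative, so $E_*\ge\sigma\kappa_1$ and $E_*\ge(1-\tau)\kappa_2$. We claim that the adversary can finish with two scores that are both at least $-\kappa\gamma^{M-1}n-\kappa$.

**The main stage.** The adversary keeps a pointer $c$, initially $M-1$, which only decreases. It replies $h_\sigma$ if $k<c$, and $h_\tau$ if $k\ge c$. Define

$$
G=z_c-z_{c+1},\qquad G'=z_c-z_1,
$$

$$
S=\sigma z_1+\omega z_c+(1-\tau)z_{c+1}=z_c-\sigma G'-(1-\tau)G.\tag{18}
$$

The table gives three facts.

- We always have $z_1\le\cdots\le z_c$. In particular, $G'\ge0$.
- A query changes $G$ by $\kappa_2$ if $k=c$, and by zero otherwise.
- No query decreases $S$. For $k<c$, the change is at least $-\sigma(1-\sigma)\kappa_1+(1-\sigma)\sigma\kappa_1=0$. For $k\ge c$, it is at least $\tau(1-\tau)\kappa_2-(1-\tau)\tau\kappa_2=0$.

We will see that moving the pointer does not decrease $S$ either. Thus $S\ge0$ throughout the main stage.

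Let $j$ be the number of queries remaining. The adversary continues as long as $-\kappa_2j<G<\kappa_1j$. This condition fails at $j=0$ at the latest. When it first fails, the second fact gives

$$
-\kappa_2(j+1)<G<\kappa_1j+\kappa.\tag{19}
$$

At that moment the adversary either moves the pointer or starts an endgame.

**The endgames.** In an *endgame with $h$*, only the targets $c$ and $c+1$ are followed. The adversary replies $h$ to the query $c$. To any other query it replies with the true density common to these two targets, so that both scores rise by $E_*$. There are four cases.

*(a) $G\le-\kappa_2j$.* By (18) and (19),

$$
z_c\ge(1-\tau)G\ge-(1-\tau)\kappa_2(j+1),\qquad z_{c+1}\ge-\tau G\ge\tau\kappa_2j.
$$

Play the endgame with $h_\tau$. At each step, $z_c$ rises by at least $(1-\tau)\kappa_2$, and $z_{c+1}$ falls by at most $\tau\kappa_2$. Both finish at or above $-\kappa$.

*(b) $G\ge\kappa_1j$ and $\sigma G'\ge\omega\kappa_1j$.* By (18) and (19),

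$$
z_c\ge\omega\kappa_1j+(1-\tau)G\ge(1-\sigma)\kappa_1j,\qquad
z_{c+1}\ge\omega\kappa_1j-\tau G\ge-\sigma\kappa_1j-\kappa.
$$

Play the endgame with $h_\sigma$. At each step, $z_c$ falls by at most $(1-\sigma)\kappa_1$, and $z_{c+1}$ rises by at least $\sigma\kappa_1$. Both finish at or above $-\kappa$.

*(c) $G\ge\kappa_1j$, $\sigma G'<\omega\kappa_1j$ and $c\ge2$.* Move the pointer to $c-1$. Since $z_{c-1}\ge z_1$, the new value of $S$ is at least

$$
\tau z_1+(1-\tau)z_c=S-\omega G'+(1-\tau)G\ge S+\left[(1-\tau)-\frac{\omega^2}\sigma\right]\kappa_1j=S,
$$

where the last equality is (4). The new value of $G$ is $z_{c-1}-z_c\in[-G',0]$. Here $j>0$, and $G'<\kappa_2j$ by (17). The new $G$ therefore lies strictly between $-\kappa_2j$ and $\kappa_1j$, and the main stage resumes.

*(d) $G\ge\kappa_1j$, $\sigma G'<\omega\kappa_1j$ and $c=1$.* Each of the $M-1$ pointer positions began with $G\le0$ and ended with $G\ge\kappa_1j$. If a position began with $j_0$ queries remaining and ended with $j$ remaining, then $\kappa_2(j_0-j)\ge\kappa_1j$, so $j\le\gamma j_0$. Hence now $j\le\gamma^{M-1}n$.

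By (18) and (19), $z_1\ge0$ and $z_2\ge-\kappa_1j-\kappa$. After the endgame with $h_\sigma$, both scores are at least $-\kappa_1j-\kappa$. This completes the proof of the claim.

### 4.2 From Scores to Error Probability

Fix a search rule, and draw each response from the adversary's reply. Let $Q$ be the resulting joint density of the responses.

For each target $i$, let $N_i$ be the sum of $\ln[W(Y_t)/h(Y_t)]+D(h\|W)$ over the steps with reply $h\in\{h_\sigma,h_\tau\}$, where $W$ is the true density under $i$ at that step. Under $Q$, this is a sum of martingale differences. Its variance is at most $vn$, where $v$ is the larger of the variances of $\ln(f/g)$ under $h_\sigma$ and $h_\tau$. These variances are finite because $0<\sigma<\tau<1$.

By Chebyshev's inequality, with $Q$-probability at least $1/2$ we have $N_i\ge-\sqrt{2Mvn}$ for all $i$. For each of the two endgame targets,

$$
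u_i-\ln Q=z_i-nE_*+N_i.
$$

At least one of them differs from $\hat\theta$. Substituting the claim into (1) gives (16).

For the BSC, the table says that a lie costs two units and a truthful answer earns one, and $S$ is the average of three scores. This is the bookkeeping of the classical three-candidate argument [12], [21]. Under asymmetric noise, the endgames on the two sides of the leading target become available at different times. Case (c) bridges the difference by bringing in a fresh target.

## 5. The Converse at Positive Rates

Let $R>0$. The plan is to tilt the responses in the paramagnetic regime until the information budget is spent, and then to apply (16) to the remaining queries.

The two-stage structure is that of the straight-line bound [13]. The use of sub-blocks and of an averaged reference density is due to Augustin; see Nakiboğlu [19]. We let the switching time depend on the search, so that only parameters $\rho\le\rho_*$ occur.

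Fix $R'\in(0,R)$ and an integer $N\ge1$, and put

$$
\zeta=(R-R')/5,\qquad\eta=\rho_*/N,\qquad b=R+1.
$$

Fix a block length $\ell$ with $(\ln N)/\ell\le\zeta$. By (16), there are $M_0$ and $c_0>0$ such that

$$
P(j,M_0)\ge c_0e^{-j(E_*+\eta)}\qquad\text{for all }j\ge0.\tag{20}
$$

Now fix any rule for $M=M_n$ targets. For a history $y^t$, let $\mathcal L(y^t)$ be the set of targets whose conditional error probability, given $y^t$, is less than $P(n-t,M_0)$. Then $|\mathcal L(y^t)|<M_0$. Otherwise, restricting the rest of the rule to $M_0$ of these targets would contradict the definition of $P(n-t,M_0)$.

### 5.1 The Tilted Responses

By Appendix A.3, for each $\rho>0$ there is a density $q_\rho$ with the following property. For either $W\in\{f,g\}$, the density $V\propto W^\beta q_\rho^{1-\beta}$ satisfies

$$
D(V\|W)+\rho D(V\|q_\rho)=E_0(\rho),\qquad D(V\|q_\rho)\le\ln2.\tag{21}
$$

For each target $m$, we define a law $V^m$ of the responses. At time $t$, let $W_t$ be the true density under $m$. Draw $Y_t$ from the corresponding tilted density $V_t$, with a parameter $\rho_t$ specified below. Write

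$$
D_t=D(V_t\|W_t),\qquad I_t=D(V_t\|q_{\rho_t}),\qquad X_t=\sum_{t'\le t}(I_{t'}-R').
$$

The parameter is constant on blocks of $\ell$ steps. On each block it equals $r(X)$, where $X$ is the value of $X_t$ when the block begins, and

$$
r(x)=\eta\min\left\{N,\ 1+\left\lfloor\frac{\max(x,0)}{b\ell}\right\rfloor\right\}.
$$

Stop at the first time $T$ at which $\sum_{t\le T}I_t\ge nR'$, or at $T=n$ if there is none. Then $\sum_{t\le T}I_t\le nR'+1$.

Each step changes $X_t$ by at most $b$. Hence $|r(x)-\rho_t|\le\eta$ over the range visited within a block, and

$$
\sum_{t\le T}\rho_t(I_t-R')\ge\int_0^{X_T}r(x)\,dx-\eta bn.
$$

If $T<n$, then $X_T\ge(n-T)R'$, and the integral is at least $\rho_*(n-T)R'-\rho_*Nb\ell$. If $T=n$, then $X_T\ge-nR'$, and the integral is at least $-\eta bn$.

By (21) and (5), we have $D_t\le E(R')-\rho_t(I_t-R')$. Also, $E_*-\rho_*R'\le E(R')$. Together these give, on every path,

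$$
\sum_{t\le T}D_t+(n-T)E_*\le nE(R')+2\eta bn+\rho_*Nb\ell.\tag{22}
$$

### 5.2 The Change of Measure

Let $\mathcal T_m$ be the event that both

$$
\sum_{t\le T}\ln\frac{V_t(Y_t)}{W_t(Y_t)}\le\sum_{t\le T}D_t+\eta n
\quad\text{and}\quad
\sum_{t\le T}\ln\frac{V_t(Y_t)}{q_{\rho_t}(Y_t)}\le\sum_{t\le T}I_t+\zeta n.
$$

Only finitely many tilted densities occur, and the logarithms have finite variances under them (Appendix A.3). Chebyshev's inequality for the stopped martingales gives $V^m(\mathcal T_m)\ge3/4$ for large $n$, uniformly in $m$ and in the rule.

Let $\bar q$ be the law under which the blocks are independent, each with density $\frac1N\sum_{k=1}^Nq_{k\eta}^{\otimes\ell}$. This law does not depend on $m$, and

$$
\prod_{t\le T}q_{\rho_t}(y_t)\le N^{n/\ell+1}\,\bar q(y^T).
$$

Therefore, on $\mathcal T_m$,

$$
V^m(y^T)\le eN\,e^{n(R'+2\zeta)}\,\bar q(y^T).
$$

Summing over the targets and over the $n$ possible values of $T$,

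$$
\sum_mV^m\{\mathcal T_m,\ m\in\mathcal L(Y^T)\}\le nM_0\cdot eN\,e^{n(R'+2\zeta)}.
$$

For large $n$, the right side is at most $M/4$, because $M\ge e^{n(R'+4\zeta)}$. Consequently,

$$
\frac1M\sum_mV^m\{\mathcal T_m,\ m\notin\mathcal L(Y^T)\}\ge\frac12.
$$

On the event in braces, the conditional error probability of $m$ is at least $P(n-T,M_0)$. The likelihood ratio of the true law to $V^m$ is at least $\exp\{-\sum_{t\le T}D_t-\eta n\}$. Using (20) and (22), we obtain

$$
P(n,M_n)\ge\frac{c_0}2\exp\{-n[E(R')+2\eta b+2\eta]-\rho_*Nb\ell\}.
$$

Let $n\to\infty$, then $N\to\infty$, and finally $R'\uparrow R$. Since $E(\cdot)$ is continuous, the exponent is at most $E(R)$. Together with (7), this proves the theorem. ∎

## Appendix

### A.1 Convexity and Curvature of the Penalty

Consider one term of $J$, namely $\psi(t,x)=t^2/(2-x^2)$ on $[0,1]^2$. Fix $(t,x)$ and put $z=t/(2-x^2)$, so that $t/2\le z\le1$. For another point $(t',x')$, put $d=x'-x$ and $w=t'-z(2-x'^2)$. Expanding gives the identity

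$$
\psi(t',x')=\big[2zt'-z^2(2-x^2-2xd)\big]+z^2d^2+\frac{w^2}{2-x'^2}.
$$

The bracket is affine in $(t',x')$. The remainder is nonnegative and vanishes to second order at $(t,x)$. Thus the bracket is the tangent plane, and $\psi$ is convex. It follows that $J$ is convex, and that $B(a',a)$ is the sum of these remainders over its $M$ terms.

Take the $i$-th term, for which $(t,x)=(a_i,A_{i-1})$ and $(t',x')=(a_i',A'_{i-1})$. Then

$$
B(a',a)\ge z^2d^2+w^2/2.
$$

Since $t'-t=w+z(x^2-x'^2)$, we have $|t'-t|\le|w|+2|d|$. So for both $k=i-1$ and $k=i$,

$$
(A'_k-A_k)^2\le(|w|+3|d|)^2\le\left(2+\frac9{z^2}\right)\left(\frac{w^2}2+z^2d^2\right)\le\frac{44}{a_i^2}B(a',a),
$$

where the middle step is the Cauchy–Schwarz inequality.

### A.2 The Condensed Estimate

Let $K=\Lambda\alpha^2/44$. Under the conditions of (14), the right side of (12) is at most

$$
\Gamma_s=\max_{0\le x\le1}f^xg^{1-x}e^{-K(x-s)^2}.
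$$

Clearly $\Gamma_s\le\max(f,g)$. Completing the square also gives

$$
\Gamma_s\le f^sg^{1-s}\exp\{\ln^2(f/g)/(4K)\}.
$$

Therefore,

$$
\int\Gamma_s\le e^{-\mu(s)}+\int\max(f,g)\,\min\left\{1,\ e^{\ln^2(f/g)/(4K)}-1\right\}.
$$

The last integral does not depend on $s$, and it tends to zero as $K\to\infty$ by dominated convergence. Since $\mu(s)\ge E$ on $[\sigma,\tau]$, (14) holds for all sufficiently large $\Lambda$.

### A.3 The Reference Densities

The following is Gallager's optimality condition [22, Thm. 5.6.5] for two inputs. Let $\rho>0$, and let $\pi\in(0,1)$ maximize $E_0(\rho,\cdot)$. Put

$$
F=\pi f^\beta+(1-\pi)g^\beta,\qquad q_\rho=e^{E_0(\rho)}F^{1+\rho}.
$$

Differentiate $\int F^{1+\rho}$ with respect to $\pi$. This is permitted because the derivative of the integrand is dominated by $(1+\rho)\max(f,g)$. Stationarity gives

$$
\int f^\beta F^\rho=\int g^\beta F^\rho=\int F^{1+\rho}=e^{-E_0(\rho)}.
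$$

Hence $\int W^\beta q_\rho^{1-\beta}=e^{-\beta E_0(\rho)}$ for both $W=f$ and $W=g$. For $V=e^{\beta E_0(\rho)}W^\beta q_\rho^{1-\beta}$, we then have the pointwise identity

$$
\ln\frac VW+\rho\ln\frac V{q_\rho}=E_0(\rho).
$$

Integrating against $V$ gives the equality in (21). Moreover,

$$
e^{-E_0(\rho)}=\int F^{1+\rho}\ge\pi^{1+\rho}+(1-\pi)^{1+\rho}\ge2^{-\rho},
$$

so $D(V\|q_\rho)\le E_0(\rho)/\rho\le\ln2$.

Finally, $\int W^sq_\rho^{1-s}\le1$ for $0\le s\le1$, and $0<\beta<1$. Thus $\ln(W/q_\rho)$ has a finite moment generating function near zero under $V$. Both logarithms in the identity above are affine functions of it, and so they have finite variances.
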